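\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\DD}{\mathbb{D}^{1,2}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}{\vrule width6pt height6pt depth0pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\textbf{A short proof of the Sudakov-Fernique\\[4pt] inequality on Wiener space}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent\textbf{Abstract:} Nourdin, Peccati and Viens extended the
Sudakov-Fernique inequality to random fields on Wiener space, with the operator
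$\Gamma_{F,G}=\langle DF,-DL^{-1}G\rangle$ in the role of the covariance. We give a
shorter proof, in which nothing is differentiated along a path. One integration by
parts shows that an expected maximum cannot decrease when one adds a centered field
whose increments are non-negatively $\Gamma$-correlated with those of the original
field. Using this fact $n$ times gives the inequality with the constant
$(\cos\frac{\pi}{2n})^{-n}$, which tends to $1$. We also show that the orthogonality
assumption of the theorem, which was stated in one order and used in both, is needed in
both.}

\section{Introduction}

Among centered Gaussian fields, larger increments mean a larger expected supremum: if
$\E[(F_t-F_s)^2]\leq\E[(G_t-G_s)^2]$ for all $s,t$, then $\E[\sup F]\leq\E[\sup G]$.
This is the inequality of Sudakov \cite{Sud} and Fernique \cite{Fer}. Nourdin, Peccati
and Viens \cite[Theorem 2.1]{NPV} carried it over to non-Gaussian fields on Wiener
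space, by replacing the variances of the increments with the random quantities defined
below. The purpose of this note is to simplify the proof of their theorem. Our notation
for the Malliavin calculus is that of \cite{NPbook,Nbook}.

\begin{defi}
Fix an isonormal Gaussian process over a real separable Hilbert space $\HH$. Write $D$
for the Malliavin derivative, $\DD$ for its domain in $L^2$, and $L^{-1}$ for the
pseudo-inverse of the Ornstein-Uhlenbeck generator $L$. For $U,V\in\DD$, and for a
field $F=\{F_t\}_{t\in T}$ with values in $\DD$, put
\[
\Gamma_{U,V}:=\langle DU,-DL^{-1}V\rangle_{\HH},\qquad
\Delta_F(s,t):=\Gamma_{F_t-F_s,\,F_t-F_s}.
\]
\end{defi}

\begin{rem}\upshape
The random variable $\Gamma_{U,V}$ is integrable and bilinear in $(U,V)$. On the first
Wiener chaos it equals $\E[UV]$. In general it is not symmetric.
\end{rem}

The proof needs two textbook facts. The first is the chain rule
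\cite[Proposition 1.2.3]{Nbook}: if $\phi$ is $C^1$ with bounded gradient and
$U_1,\dots,U_d\in\DD$, then $\phi(U)\in\DD$ and
$D\phi(U)=\sum_i\partial_i\phi(U)\,DU_i$. The second is the integration by parts
formula \cite[Theorem 2.9.1]{NPbook}:
\begin{equation}
\E[UV]=\E[\Gamma_{U,V}]\qquad\text{for }U,V\in\DD\text{ with }\E[V]=0.\label{parts}
\end{equation}
It holds because $V$ is the divergence of $-DL^{-1}V$.

The proof in \cite{NPV} follows the smart-path argument given by Chatterjee
\cite{Cha} for Gaussian vectors; see \cite{GS} for a recent account of that method and
of its predecessors. One replaces the maximum by $\beta^{-1}\log\sum_ie^{\beta x_i}$
and differentiates its expectation along the path $\sqrt t\,F+\sqrt{1-t}\,G$. One then
integrates by parts in $F$ and in $G$, computes the Hessian entry by entry, and
regroups the resulting covariances until $\Delta_F-\Delta_G$ appears.

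We start instead from an easy case, noted in \cite[Proposition 1.3]{NPV}: if $V$ is
centered and independent of $X$, then $\E[\max X]\leq\E[\max(X+V)]$. To see this,
evaluate $X+V$ at a point where $X$ is maximal. If that point is slightly randomized,
the same argument works with a sign condition in place of independence.

\begin{prop}\label{key}
Let $T$ be finite, and let $X_t,V_t\in\DD$ with $\E[V_t]=0$ for every $t\in T$. Suppose
that $\Gamma_{X_t-X_s,\,V_t-V_s}\geq0$ a.s.\ for all $s,t\in T$. Then
\[
\E\Big[\max_{t\in T}X_t\Big]\leq\E\Big[\max_{t\in T}\,(X_t+V_t)\Big].
\]
\end{prop}

\textit{Proof}. For $\beta>0$, consider the probability weights
$p_t=e^{\beta X_t}/\sum_se^{\beta X_s}$. The chain rule gives
$Dp_t=\beta\sum_sp_sp_t\,D(X_t-X_s)$. By (\ref{parts}),
\[
\sum_t\E[p_tV_t]=\beta\sum_{s,t}\E\big[p_sp_t\,\Gamma_{X_t-X_s,\,V_t}\big]
=\frac\beta2\sum_{s,t}\E\big[p_sp_t\,\Gamma_{X_t-X_s,\,V_t-V_s}\big]\geq0,
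\]
where the second equality pairs the term $(s,t)$ with the term $(t,s)$. A maximum is at
least an average, so
\[
\E\Big[\max_t\,(X_t+V_t)\Big]\geq\E\Big[\sum_tp_t(X_t+V_t)\Big]
\geq\E\Big[\sum_tp_tX_t\Big].
\]
As $\beta\to\infty$, the sum $\sum_tp_tX_t$ tends to $\max_tX_t$, and it is dominated
by $\max_t|X_t|$. \qed

This easy case already implies the theorem. Indeed, a small rotation from $F$ towards
$G$ is, up to a scalar factor, a perturbation of the type allowed in Proposition
\ref{key}, and these factors have a product close to $1$. There is thus no
interpolating function and no differentiation under the expectation. Since Proposition
\ref{key} is stated in terms of increments, there are also no covariances to regroup.

Several ingredients are borrowed. The rotated fields lie on the usual smart path, which
we visit at finitely many points. The weights $p_t$ are those of \cite{Cha,NPV}, and the
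formula for $Dp_t$ is what remains of the Hessian computed there. Integrating by parts
against two copies of these weights is standard for Gaussian spin glasses
\cite[Chapter 1]{Pan}. What we have not found in the literature is Proposition
\ref{key} itself, and the use of its iterates in place of a derivative.

The note is organized as follows. Section \ref{SUP} deduces the theorem from
Proposition \ref{key}, and then shows that an application given in \cite{NPV} follows
from the proposition alone. Section \ref{ORT}, which is not needed for the proof,
settles how the orthogonality assumption must be read. The Slepian-type and spin glass
theorems of \cite{NPV} are neither used nor discussed.

\section{The inequality of Sudakov-Fernique type\label{SUP}}

Here is the result of Nourdin, Peccati and Viens.

\begin{thm}\label{main}
Let $F$ and $G$ be centered separable random fields on a set $T$, with
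$F_t,G_t\in\DD$ for each $t$. Suppose that, for all $s,t\in T$, almost surely,
\begin{align}
&\Delta_F(s,t)\leq\Delta_G(s,t),\label{dom}\\
&\Gamma_{F_s,G_t}=\Gamma_{G_t,F_s}=0.\label{orth}
\end{align}
Then $\E\big[\sup_{t\in T}F_t\big]\leq\E\big[\sup_{t\in T}G_t\big]$.
\end{thm}

\begin{rem}\upshape
\begin{itemize}
\item[(i)] The statement in \cite{NPV} displays only $\Gamma_{F_s,G_t}=0$, but the
proof there discards the cross terms of both orders, in the last line of its equation
(8). So (\ref{orth}) is the assumption under which the theorem is proved in \cite{NPV}.
With one order only, the statement is false; see Proposition \ref{counter}.
\item[(ii)] The two expected suprema are assumed finite in \cite{NPV}. This is not
needed here, and we use (\ref{orth}) only for the increments of $F$ and $G$.
\end{itemize}
\end{rem}

\textit{Proof of Theorem \ref{main}}.

\emph{Step 1: approximation.} By separability, both suprema are a.s.\ increasing limits
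of maxima over one sequence of finite subsets of $T$. These maxima are integrable, so by
monotone convergence we may take $T$ finite.

\medskip

\emph{Step 2: one rotation.} For $\theta\in[0,\pi/2]$, set
\[
X^\theta=\cos\theta\,F+\sin\theta\,G,\qquad V^\theta=-\sin\theta\,F+\cos\theta\,G.
\]
By bilinearity, (\ref{orth}) and (\ref{dom}),
\[
\Gamma_{X^\theta_t-X^\theta_s,\,V^\theta_t-V^\theta_s}
=\sin\theta\cos\theta\,\big(\Delta_G(s,t)-\Delta_F(s,t)\big)\geq0.
\]
Let $\alpha=\pi/(2n)$ with $n\geq2$. For $0\leq\theta\leq\pi/2-\alpha$ we have
$X^{\theta+\alpha}=\cos\alpha\,X^\theta+\sin\alpha\,V^\theta$. Proposition \ref{key},
applied to $\cos\alpha\,X^\theta$ and $\sin\alpha\,V^\theta$, therefore gives
\begin{equation}
\cos\alpha\;\E\big[\max X^\theta\big]\leq\E\big[\max X^{\theta+\alpha}\big].\label{step}
\end{equation}

\emph{Step 3: conclusion.} Use (\ref{step}) for $\theta=0,\alpha,\dots,(n-1)\alpha$.
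Since $X^0=F$ and $X^{\pi/2}=G$,
\[
\Big(\cos\frac{\pi}{2n}\Big)^{n}\,\E[\max F]\leq\E[\max G].
\]
The factor on the left lies between $1-\pi^2/(8n)$ and $1$. Let $n\to\infty$. \qed

The Gaussian comparison of \cite[Corollary 2.3]{NPV} follows as it does there.

\begin{cor}
If one of the fields $F$, $G$ lies in the first Wiener chaos, then Theorem \ref{main}
holds without (\ref{orth}).
\end{cor}

\textit{Proof}. Again we may take $T$ finite. Enlarge $\HH$ to $\HH\oplus\HH$, and
replace the Gaussian field by its copy built on the second summand. Its law and its
deterministic $\Delta$ do not change, and (\ref{orth}) now holds because the two
summands are orthogonal. \qed

\subsection{Example: an equation driven by fractional Brownian motion}

Let $B^H$ be a fractional Brownian motion on $[0,\tau]$ with $H>1/2$, let $b$ be
non-decreasing and Lipschitz, and let $F_t=x_0+B^H_t+\int_0^tb(F_w)\,dw$. It is shown
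in \cite[Section 2.1]{NPV}, through an explicit computation of $\Delta_F$, that
\begin{equation}
\E\Big[\max_{t\leq\tau}B^H_t\Big]\leq\E\Big[\max_{t\leq\tau}\,(F_t-\E[F_t])\Big].\label{fbm}
\end{equation}
With Proposition \ref{key}, one only has to check a sign. By mollification and
Gronwall's lemma, we may assume that $b$ is smooth. Then $F_t\in\DD$ and
$D_uF_t=\mathbf 1_{[0,t]}(u)\exp\int_u^tb'(F_w)\,dw\geq0$; see \cite{NS}. Take $X=B^H$
and $V_t=F_t-\E[F_t]-B^H_t$. For $s<t$, the function
$D(V_t-V_s)=\int_s^tb'(F_w)DF_w\,dw$ is non-negative. The scalar product of $\HH$ has
the positive kernel $H(2H-1)|u-v|^{2H-2}$. Moreover
$-DL^{-1}=\int_0^\infty e^{-z}P_zD\,dz$, where the Ornstein-Uhlenbeck semigroup $P_z$
preserves positivity \cite[Section 2.9]{NPbook}. Hence
\[
\Gamma_{X_t-X_s,\,V_t-V_s}
=\int_0^\infty e^{-z}P_z\big\langle\mathbf 1_{(s,t]},D(V_t-V_s)\big\rangle_{\HH}\,dz\geq0.
\]
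Proposition \ref{key} gives (\ref{fbm}) on finite subsets of $[0,\tau]$, and continuity
of the paths gives it on $[0,\tau]$.

\section{A result on the orthogonality assumption\label{ORT}}

We now show that neither half of (\ref{orth}) can be omitted.

\begin{prop}\label{counter}
Theorem \ref{main} becomes false, even for finite $T$, if (\ref{orth}) is weakened to
$\Gamma_{F_s,G_t}=0$ for all $s,t$. It also becomes false if (\ref{orth}) is weakened
to $\Gamma_{G_t,F_s}=0$ for all $s,t$.
\end{prop}

\textit{Proof}. Let $\xi_1,\dots,\xi_{10}$ and $\eta_k,\eta_k'$ ($k\geq1$) be
independent standard normal variables in the first chaos.

\medskip

\emph{Step 1: reduction to two random variables.} Suppose that $U,U'\in\DD$ are
centered functions of $\xi=(\xi_1,\dots,\xi_{10})$ and that, for some $m>0$,
\begin{equation}
\Gamma_{U,U}\leq\Gamma_{U',U'}\qquad\text{and}\qquad
\E[(U-m)_+]>\E[(U'-m)_+].\label{pair}
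\end{equation}
Following an idea of Vitale \cite{Vit}, we imitate the constant $m$ by a Gaussian
maximum. On $T=\{0,\dots,N\}$, with $\varepsilon=m/\sqrt{2\log N}$, let
\[
F_0=U,\qquad G_0=U',\qquad F_k=\varepsilon\eta_k,\qquad G_k=\varepsilon\eta'_k
\qquad(1\leq k\leq N).
\]
For distinct $k,l\geq1$ we have $\Delta_F(k,l)=\Delta_G(k,l)=2\varepsilon^2$ and
$\Delta_G(0,k)-\Delta_F(0,k)=\Gamma_{U',U'}-\Gamma_{U,U}$, so (\ref{dom}) holds. All
the terms in (\ref{orth}) vanish, except possibly $\Gamma_{U,U'}$ and $\Gamma_{U',U}$.
As $N\to\infty$, $\max_{k\leq N}\varepsilon\eta_k\to m$ in $L^1$, so that
\[
\E[\max F]-\E[\max G]\longrightarrow\E[(U-m)_+]-\E[(U'-m)_+]>0.
\]
It therefore suffices to find a pair satisfying (\ref{pair}) with $\Gamma_{U,U'}=0$,
and another with $\Gamma_{U',U}=0$.

\medskip

\emph{Step 2: calculation.} Put $R=|\xi|^2$, $S=R-\xi_1^2$ and
$\psi=\arctan(\xi_1/\sqrt S)$. On functions of $\xi$, the operator $D$ is the gradient
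and $L=\sum_i(\partial_i^2-\xi_i\partial_i)$. In polar coordinates,
\begin{align*}
&\|DR\|^2=4R,\qquad\|D\psi\|^2=1/R,\qquad\langle DR,D\psi\rangle=0,\\
&L\,u(R)=4Ru''(R)+(20-2R)u'(R),\qquad
L\,v(\psi)=\big(v''(\psi)-8\tan\psi\;v'(\psi)\big)/R.
\end{align*}
Define
\[
A:=\frac8R-1=-L\Big(\!-\frac{\log R}{2}\Big),\quad
B:=\frac{8\sqrt2\tan\psi}{R}=-L(\sqrt2\,\psi),\quad
C:=\frac{9\sin\psi}{R}=-L(\sin\psi).
\]
All these functions are smooth off the line $\{S=0\}$, which is missed by almost every
line parallel to an axis. The functions $A,B,C$ and their gradients, as well as the
first two derivatives of $\log R$, $\psi$ and $\sin\psi$, are $O(1+S^{-3/2})$. This
bound is square-integrable, since $S$ is chi-square with $9$ degrees of freedom. Hence
the classical derivatives are weak derivatives, the variables $\log R,\psi,\sin\psi$ lie
in $\mathbb D^{2,2}=\operatorname{Dom}L$, and $A,B,C$ are centered elements of $\DD$.
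The formulas above now give
\[
\Gamma_{A,B}=\Gamma_{A,C}=0,\qquad
\Gamma_{C,C}=\frac{9\cos^2\psi}{R^2}\;\leq\;\Gamma_{A,A}=\frac{16}{R^2}
\;\leq\;\Gamma_{B,B}=\frac{16}{R^2\cos^2\psi}.
\]

\emph{Step 3: conclusion.} First take $(U,U')=(A,B)$, for which $\Gamma_{U,U'}=0$. A
chi-square variable with $d>2k$ degrees of freedom has moment of order $-k$ equal to
$1/((d-2)(d-4)\cdots(d-2k))$. The first four moments of $8/R$ are therefore
$1,\frac43,\frac83,\frac{32}3$, and $\E[A^4]=5$. Since $A\geq-1$, we get
$\E[A_+^4]\geq4$. On the other hand, $\psi$ is symmetric and independent of $R$, and
$\E[\tan^4\psi]=\E[\xi_1^4]\,\E[S^{-2}]=\frac3{35}$. Thus
\[
\E[B_+^4]=\frac12\cdot4\cdot\frac{32}{3}\cdot\frac{3}{35}=\frac{64}{35}<\E[A_+^4].
\]
Because $x_+^4=12\int_0^\infty m^2(x-m)_+\,dm$, condition (\ref{pair}) holds for some
$m>0$.

Next take $(U,U')=(C,-A)$, for which $\Gamma_{U',U}=0$. Here $-A<1$, while $C>1$ with
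positive probability, so (\ref{pair}) holds with $m=1$. \qed

\end{document}
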